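# Echo train and overtone spectrum of the Janis-Newman-Winicour singularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical evolutions have shown that the axial ringdown of the Janis-Newman-Winicour (JNW) naked singularity contains echoes when the scalar field is weak. We derive the echo signal and the high overtones analytically. For mass $M$ and scalar charge $q$, both are governed by the complex length $x_0=2\pi M[\cot\pi(1-\nu)+i]$, where $\nu=M/\sqrt{M^2+q^2}$. As $q\to0$, the scattered wave equals the Schwarzschild response plus an explicit echo train, with an error that vanishes over the whole time axis. The delay is $2\,\mathrm{Re}\,x_0\simeq 8M^3/q^2$, and each reflection from the singularity acts as a Hilbert transform. For every $0<\nu<1$ and $\ell\ge2$, the overtones obey $\omega_nx_0=\pi(n+\frac12)+\frac i2\ln2+\cdots$, and we obtain the next term in closed form. Consequently, each multipole has infinitely many quasinormal modes if $\nu\ge1/2$ and finitely many if $\nu<1/2$.

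## I. Introduction

A compact object without a horizon can send back radiation that a black hole would absorb. The resulting echoes in the ringdown have been proposed as a test for horizons [1,2]. In most models, the position and reflectivity of the reflecting surface are put in by hand. The JNW naked singularity [3,4] leaves no such freedom. It solves the Einstein equations with a massless scalar field, and its axial perturbations have a unique time evolution.

Chowdhury and Banerjee [5] derived the axial master equation for this spacetime and integrated it numerically. They observed echoes for a weak scalar field, saw them give way to quasinormal ringing for a stronger field, and tabulated fundamental frequencies for $\ell=2,3$. Stashko, Savchuk and Zhdanov [6] established axial stability for a class of self-interacting fields and computed further fundamental frequencies. For test scalar fields, Chirenti, Saa and Skákala [7] argued that this and other horizonless spacetimes have no modes of arbitrarily high damping, and conjectured that such modes require a horizon. To our knowledge, neither the JNW echo waveform nor the JNW overtone spectrum has been obtained analytically.

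In the present work we obtain both. Theorem 1 gives the arrival time and shape of every echo in the weak-field limit, with an error bound valid for all times. Theorem 2 locates all quasinormal modes (QNMs) of large modulus, for every scalar charge and multipole.

Several of our tools are borrowed. The expansion in multiple reflections is that of Mark *et al.* [8]. Our contribution there is to derive the reflectivity of the singularity and to control the error. Matching Bessel functions around $r=0$ is the idea of Motl and Neitzke [9] (see also [10]). The first correction to the Schwarzschild overtones was computed in Refs. [11,12]. We apply these ideas along the real $r$ axis, where elementary error estimates are available.

Section II reviews the spacetime, and Sec. III sets up the perturbation problem. Section IV treats the time-domain profile and Sec. V the QNMs. We conclude in Sec. VI. Three technical steps are given in the appendices. We use $G=c=1$.

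## II. Review of the JNW naked singularity

The metric is

$$ds^2=-f\,dt^2+f^{-1}dr^2+r^2\Big(1-\frac br\Big)^{1-\nu}d\Omega^2,\qquad f=\Big(1-\frac br\Big)^{\nu},\tag{1}$$

with $b=2\sqrt{M^2+q^2}$ and $\nu=2M/b$. For $0<\nu<1$, the surface $r=b$ is a naked singularity. A photon sphere surrounds it exactly when $\nu>1/2$ [13]. We write

$$\epsilon=1-\nu,\qquad \alpha=\frac1{1+\nu}\in(\tfrac12,1),\qquad \Lambda=\ell(\ell+1).$$

The tortoise coordinate $x=\int_b^r dr'/f$ maps $r>b$ onto $x>0$. We continue it to the closed upper half of the $r$ plane. Let

$$y=\int_0^r\Big(\frac{r'}{b-r'}\Big)^\nu dr',\qquad L=y(b)=b\,B(1+\nu,1-\nu)=\frac{2\pi M}{\sin\pi\epsilon}.$$

Then $y$ is positive on $0<r<b$, and $\arg y=\pi(1+\nu)$ on $r<0$. The two coordinates are related by $x=e^{i\pi\epsilon}(L-y)$. The unphysical point $r=0$ therefore lies at

$$x_0=e^{i\pi\epsilon}L=2\pi M(\cot\pi\epsilon+i).\tag{2}$$

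## III. Perturbation of the JNW spacetime

Axial perturbations with $\ell\ge2$ obey $\Psi_{tt}-\Psi_{xx}+V\Psi=0$. The potential of Ref. [5] can be written as

$$V=\frac{f^2}{D^2}\Big[(\Lambda-3)D+3\Big(r-\frac{1+\nu}2\,b\Big)^2\Big],\qquad D=r(r-b).\tag{3}$$

It is positive for $r>b$. Near the singularity,

$$V=\frac3{4x^2}+O(|x|^{1/\epsilon-2}),\tag{4}$$

and the remainder is integrable. Solutions behave there as $x^{3/2}$ or $x^{-1/2}$, and only the first is normalizable.

We take the time dependence $e^{-i\omega t}$ and single out two radial solutions.

The *regular solution* $\varphi$ is asymptotic to $\mathcal J(\omega x)$ as $x\to0$, where $\mathcal J(\xi)=\sqrt{\pi\xi/2}\,J_1(\xi)$. For large $\xi$ in a closed subsector of $|\arg\xi|<\pi$,

$$\mathcal J(\xi)=\cos(\xi-3\pi/4)+O(|\xi|^{-1})\,e^{|\mathrm{Im}\,\xi|}.\tag{5}$$

The *outgoing solution* $\psi$ is fixed at $r=\infty$, which is an irregular singular point of rank one. By the standard theory of such points [14, Ch. 7], there is a unique solution with $\psi\sim e^{i\omega x}$ and $\psi_x\sim i\omega e^{i\omega x}$ throughout $-\pi<\arg(\omega r)<2\pi$. It is analytic in $\omega$ for $|\arg\omega|<\pi$. For these frequencies, the sector of validity contains the whole closed upper half of the $r$ plane, including the negative axis.

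With $W_x[g,h]=gh_x-g_xh$, define the Jost function

$$F(\omega)=i\,e^{-3\pi i/4}\,\omega^{-1}\,W_x[\psi,\varphi].\tag{6}$$

The QNMs are its zeros on the principal sheet, which is cut along the negative imaginary axis. They are symmetric under $\omega\to-\bar\omega$, so we take $\mathrm{Re}\,\omega>0$. There are no zeros with $\mathrm{Im}\,\omega>0$, because $V>0$. There are none at real $\omega\neq0$, because $\psi$ and $\bar\psi$ are then independent while $\varphi$ is a multiple of a real function.

Both theorems rest on comparison with the equation

$$u''+\Big(1-\frac3{4\kappa^2}\Big)u=p(\kappa)\,u.\tag{7}$$

For $p=0$, it is solved by $\mathcal J$ and by

$$E_m(\kappa)=\mathcal K\big(\kappa\,e^{i\pi/2-im\pi}\big),\qquad \mathcal K(t)=\sqrt{2t/\pi}\,K_1(t),\qquad m=0,1,2.$$

For large $\kappa$ in closed subsectors of $|\arg\kappa-(m-\frac12)\pi|<3\pi/2$, the functions $E_0,E_1,E_2$ equal $e^{-i\kappa},e^{i\kappa},e^{-i\kappa}$ respectively, up to a factor $1+O(1/\kappa)$. The identity $K_1(te^{i\pi})+K_1(te^{-i\pi})=-2K_1(t)$ gives

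$$E_2=E_0+2iE_1.\tag{8}$$

**Lemma 1.** *Let $u$ solve (7) along a path on which $\eta=\int|p|\,|d\kappa|\le1$. The following estimates, and the same estimates for $u'$, hold with absolute constants.*

*(a) If the path is a radial segment starting at $0$ and $u\sim\mathcal J$ there, then $u=\mathcal J+O(\eta)e^{|\mathrm{Im}\,\kappa|}$ for $|\kappa|\ge1$.*

*(b) Let the path arrive from infinity on a ray with $\pi\le\arg\kappa\le2\pi$, follow the unit circle clockwise through at most $2\pi$, and leave radially. Put $N=e^{-|\mathrm{Im}\,\kappa|}$, $1$ and $e^{|\mathrm{Im}\,\kappa|}$ on the three pieces. If $(u,u')\sim(E_2,E_2')$ at the start, then $u=E_2+O(\eta)N$.*

*Proof.* The function $\kappa^{-2}$ is integrable on rays outside the unit circle. By Gronwall's inequality, the $p=0$ transfer matrix between two points of such a ray is $O(e^{|\mathrm{Im}(\kappa-\kappa')|})$. On the arc it is bounded. Hence, in case (b), the transfer matrix from $\kappa'$ to a later point $\kappa$ is $O(N(\kappa)/N(\kappa'))$, and $E_2=O(N)$. Variation of constants and Gronwall's inequality give (b).

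In case (a), the Volterra kernel is $O(|\kappa|^{3/2}|\kappa'|^{-1/2})$ for $|\kappa'|\le|\kappa|\le1$. Iteration gives an error $O(\eta)$ at $|\kappa|=1$, and the transfer matrix bound carries it outward. ∎

## IV. Time-domain profile

Fix $b$ and $\ell$, and put

$$d=\mathrm{Re}\,x_0,\qquad s=x-d,\qquad \tau=2d=4\pi M\cot\pi\epsilon.\tag{9}$$

Let $V_S(s)$ be the Regge-Wheeler potential of the Schwarzschild black hole of radius $b$, with $s=r+b\ln(r/b-1)$. For small $\epsilon$, the JNW potential is this barrier plus a distant wall.

**Lemma 2.** *As $\epsilon\to0$,*

$$\int_0^\infty\Big|V(x)-\frac3{4x^2}-V_S(x-d)\Big|\,dx=O(\epsilon).$$

The proof is in Appendix A.

For real $\omega\ne0$, the Schwarzschild scattering solutions behave as follows.

| | $s\to-\infty$ | $s\to+\infty$ |
|---|---|---|
| $\psi_{\rm in}$ | $Te^{-i\omega s}$ | $e^{-i\omega s}+Re^{i\omega s}$ |
| $\psi_{\rm up}$ | $e^{i\omega s}+\tilde Re^{-i\omega s}$ | $Te^{i\omega s}$ |

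Here $|\tilde R|=|R|$ and $|R|^2+|T|^2=1$. Since $V_S$ is integrable, $|T|$ is bounded away from zero on $|\omega|\ge\omega_0$ for each $\omega_0>0$.

In the JNW spacetime, the regular solution is proportional to $e^{-i\omega s}+S(\omega)e^{i\omega s}$ at infinity, with $|S|=1$. Superposing frequencies gives a solution whose incoming and outgoing radiation fields are $G_{\rm in}(t+s)$ and $G_{\rm out}(t-s)$, with $G_{\rm out}=S\,G_{\rm in}$. Functions of $\omega$ act here as Fourier multipliers. In our convention the Hilbert transform $H$ has multiplier $i\,\mathrm{sgn}\,\omega$.

**Theorem 1.** *For $G_{\rm in}\in L^2(\mathbb R)$, define the $\nu$-independent pulses*

$$e_j=H^j\,T^2\tilde R^{\,j-1}G_{\rm in},\qquad j\ge1.$$

*Then*

$$G_{\rm out}(t)=(RG_{\rm in})(t)+\sum_{j=1}^\infty e_j(t-j\tau)+\mathcal E(t),\tag{10}$$

*where the series converges in $L^2(\mathbb R)$ and $\|\mathcal E\|_{L^2(\mathbb R)}\to0$ as $\nu\to1$. If $G_{\rm in}$ has no frequencies in $|\omega|<\omega_0$, then $\|\mathcal E\|\le C(1-\nu)\|G_{\rm in}\|$, with $C$ depending only on $\ell$ and $b\omega_0$.*

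*Proof.* Set $b=1$, so that $d\sim1/\epsilon$, and let $\omega\ge\omega_0$. Since $V_S=O(e^{s})$ as $s\to-\infty$, Lemma 2 shows that $V-3/(4x^2)$ has $L^1$ norm $O(\epsilon)$ on $(0,d/2)$. By Lemma 1(a) and Eq. (5), the data $(\varphi,\varphi_x/\omega)$ at $x=d/2$ agree to $O(\epsilon)$ with those of

$$\cos(\omega x-3\pi/4)=c\,\big(e^{-i\omega s}+w\,e^{i\omega s}\big),\qquad |c|=\tfrac12,\qquad w=i\,e^{i\omega\tau}.$$

The Schwarzschild solution with this behavior as $s\to-\infty$ is

$$\tilde\varphi=c\Big[w\,\psi_{\rm up}+\frac{1-\tilde Rw}{T}\,\psi_{\rm in}\Big].$$

Its data at $x=d/2$ also agree with those of the cosine to $O(\epsilon)$. On $(d/2,\infty)$, the two potentials have bounded $L^1$ norms, and by Lemma 2 they differ by $O(\epsilon)$ in $L^1$. Gronwall's inequality then shows that the coefficients of $e^{\pm i\omega s}$ at infinity in $\varphi$ and $\tilde\varphi$ differ by $O(\epsilon)$.

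The incoming coefficient of $\tilde\varphi$ has modulus at least $(1-|R|)/(2|T|)\ge|T|/4$. We may therefore divide by it. Uniformly for $\omega\ge\omega_0$,

$$S=S_0+O(\epsilon),\qquad S_0=R+\frac{T^2w}{1-\tilde Rw}.\tag{11}$$

Complex conjugation extends this to negative frequencies, with $w=i\,\mathrm{sgn}(\omega)\,e^{i\omega\tau}$. This multiplier is $H$ followed by a delay $\tau$.

Expanding $S_0$ in powers of $w$ gives the series in (10). The remainder after $J$ echoes has modulus at most $|T|^2|R|^J/(1-|R|)\le2|R|^J$, so the series converges in $L^2$, uniformly in $\nu$. The bound on $\mathcal E$ follows from (11) and Plancherel's theorem. Finally, $|S_0|=1$ because $\tilde\varphi$ is real. Thus $|S-S_0|\le2$, and dominated convergence covers general $G_{\rm in}$. ∎

If $G_{\rm in}'\in L^2$, the theorem also applies to the time derivative, and $\mathcal E\to0$ uniformly in $t$. We note three features of the signal.

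1. The prompt response is that of the black hole. The echoes follow at intervals
$$\tau=\frac{8M^3}{q^2}+6M+O(q^2/M).$$
For $\nu=0.99$ and $0.95$, two of the cases evolved in Ref. [5], Eq. (9) gives $\tau\approx198\,b$ and $37.7\,b$.
2. Each reflection from the singularity shifts all phases by a quarter cycle. The same transformation is known to occur at caustics in the Schwarzschild geometry [15].
3. Since $\sum_{j\ge1}|T|^4|R|^{2j-2}=|T|^2$, the energies of the pulses $e_j$ add up to the energy that the black hole would absorb.

## V. Quasinormal modes

We now fix any $\nu\in(0,1)$ and $\ell\ge2$. We allow $\arg\omega<-\pi/2$, so as to include zeros of $F$ that lie behind the cut.

**Theorem 2.** *Let $0<\theta_0<\pi\nu$. As $\omega\to\infty$ in the sector $-\pi+\theta_0\le\arg\omega\le0$,*

$$F(\omega)=1+2e^{2i\omega x_0}+O(|\omega|^{-\alpha})\big(1+|e^{2i\omega x_0}|\big).\tag{12}$$

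*Apart from those in a bounded set, the zeros of $F$ in this sector are simple and form one sequence, with one zero for each large integer $n$:*

$$\omega_nx_0=\pi\Big(n+\frac12\Big)+\frac i2\Big[\ln2+c_\ell\,e^{i\pi\alpha/2}\,n^{-\alpha}\Big]+O(n^{-1}),\tag{13}$$

*where*

$$c_\ell=\frac{\pi^{3/2}}2\,\frac{\alpha^{3-\alpha}}{2-\alpha}\,\frac{\Gamma(\frac{1-\alpha}2)}{\Gamma(1-\frac\alpha2)^3}\Big(\frac{\nu}{\sin\pi\nu}\Big)^{\alpha}\Big[\ell(\ell+1)-\frac3{2+\nu}\Big].\tag{14}$$

*Proof.* Put $k=\omega e^{i\pi\epsilon}$ and $\kappa=ky$. Then $\omega x=kL-\kappa$ and $\omega x_0=kL$, and $\arg k$ stays in a compact subset of $(-\pi,\pi)$. In the variable $\kappa$, the radial equation is (7) with

$$p=k^{-2}Q,\qquad Q=e^{2\pi i\epsilon}V-\frac3{4y^2}.$$

We compute the Wronskian (6) at the point $y=L/2$ of the interval $0<r<b$, where $\kappa=\kappa_1\equiv kL/2$.

*Step 1: the potential near $r=0$.* With $b=1$,

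$$y=\alpha r^{1+\nu}\Big[1+\frac{\nu(1+\nu)}{2+\nu}r+O(r^2)\Big],$$

$$e^{2\pi i\epsilon}V=\frac{(1-r)^{2\nu-2}}{r^{2+2\nu}}\Big[\frac34(1+\nu)^2-(\Lambda+3\nu)r+\Lambda r^2\Big].$$

Combining these and restoring $b$ gives

$$Q=-K_*\,y^{\alpha-2}+O(|y|^{2\alpha-2}),\qquad K_*=\alpha^{2-\alpha}b^{-\alpha}\Big[\Lambda-\frac3{2+\nu}\Big].\tag{15}$$

As $r\to-\infty$, we have $Q=O(|y|^{-2})$.

*Step 2: the outgoing solution.* Let the path $\mathcal P$ run from $r=-\infty$ along the real axis, pass above $r=0$ on the arc $|y|=1/|k|$, and continue along the real axis to $y=L/2$. On its first piece $\arg\kappa=\arg\omega+2\pi$, so $\mathcal P$ has the form required in Lemma 1(b).

Put $p_0=-K_*k^{-\alpha}\kappa^{\alpha-2}$. Since $\frac12<\alpha<1$, Eq. (15) gives

$$\int_{\mathcal P}|p|\,|d\kappa|=O(|k|^{-\alpha}),\qquad\int_{\mathcal P}|p-p_0|\,|d\kappa|=O(|k|^{-1}).\tag{16}$$

The function $u=e^{-ikL}\psi$ is asymptotic to $e^{-i\kappa}$ as $r\to-\infty$. Lemma 1(b) and Eq. (8) therefore give, at $\kappa=\kappa_1$,

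$$u=e^{-i\kappa}+2i\,e^{i\kappa}+O(|k|^{-\alpha})\,e^{|\mathrm{Im}\,\kappa_1|},\tag{17}$$

and the same estimate for the derivative.

*Step 3: the regular solution.* The Volterra series for $\varphi$ converges uniformly near $x=0$ in the sector $0\le\arg x\le\pi\epsilon$. Hence $\varphi\sim\mathcal J(\omega x)$ also when $r\to b$ from the left. The remainder in (4) is integrable on the segment $L/2\le y<L$. So Lemma 1(a) applies in the variable $\omega x$, with $\eta=O(|k|^{-1})$. At $\kappa=\kappa_1$,

$$\varphi=\cos(kL-\kappa-3\pi/4)+O(|k|^{-1})\,e^{|\mathrm{Im}\,\kappa_1|},\tag{18}$$

again with the same estimate for the derivative.

*Step 4: locating the zeros.* We have $\partial_x=-\omega\,\partial_\kappa$. Inserting $\psi=e^{ikL}(Ae^{-i\kappa}+Be^{i\kappa})$ and the cosine of (18) into (6) gives

$$A-iB\,e^{2ikL}.\tag{19}$$

By (17), the leading values are $A=1$ and $B=2i$. The errors contribute $O(|k|^{-\alpha})|e^{ikL}|e^{|\mathrm{Im}\,k|L}$, and the product of the last two factors is $\max(1,|e^{2ikL}|)$. This proves (12).

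The zeros of $1+2e^{2iz}$ are $z=\pi(n+\frac12)+\frac i2\ln2$. Outside small fixed discs around them, $|1+2e^{2iz}|$ is at least a constant times $1+|e^{2iz}|$. By Rouché's theorem, the large zeros of $F$ in the sector are simple, lie in these discs, and occupy one disc each. Only positive $n$ occur, because $\arg k$ stays away from $\pm\pi$.

*Step 5: the correction.* We may now assume that $\mathrm{Im}\,k$ is bounded. Define $A$ and $B$ by matching $u$ and $u'$ at $\kappa_1$ to $AE_0+BE_1$. Then $F$ equals (19) up to $O(|k|^{-1})$. From $W_\kappa[E_0,E_1]=2i$ and $\frac{d}{d\kappa}W_\kappa[E_m,u]=pE_mu$, we obtain

$$A=1-\frac1{2i}\int_{\mathcal P}pE_1u\,d\kappa,\qquad B=2i+\frac1{2i}\int_{\mathcal P}pE_0u\,d\kappa.$$

On $\mathcal P$, the products $E_mE_2$ with $m=0,1$ are bounded, and $E_m(u-E_2)=O(|k|^{-\alpha})$. By (16), we may replace $u$ by $E_2$ and $p$ by $p_0$ with an error $O(|k|^{-1})$. Extending the path horizontally from $\kappa_1$ to infinity costs another $O(|k|^{-1})$.

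For $|\kappa|\ge1$ and bounded argument, every $E_m$ is $O(e^{|\mathrm{Im}\,\kappa|})$. Moreover, $E_m=O(e^{-|\mathrm{Im}\,\kappa|})$ for $(m-1)\pi\le\arg\kappa\le m\pi$. Thus $E_1E_2$ is bounded for $0\le\arg\kappa\le2\pi$. Since $\alpha<1$, the contour in $A$ can be pushed to infinity, and $A=1+O(|k|^{-1})$.

The same bounds let us rotate the ends of the contour in $B$ to $\arg\kappa=3\pi/2$ and $\arg\kappa=-\pi/2$. Appendix B shows that

$$\int\kappa^{\alpha-2}E_0E_2\,d\kappa=2e^{i\pi\alpha/2}I_\alpha,\qquad I_\alpha=\pi^{3/2}\,\frac{\alpha}{2-\alpha}\,\frac{\Gamma(\frac{1-\alpha}2)}{\Gamma(1-\frac\alpha2)^3}.\tag{20}$$

Therefore

$$F=1+2\Big[1+\tfrac12K_*I_\alpha\,e^{i\pi\alpha/2}k^{-\alpha}\Big]e^{2ikL}+O(|k|^{-1}).$$

Set $F=0$, take the logarithm, and use $kL=\pi n+O(1)$ together with $L/(\pi b)=\nu/\sin\pi\nu$. This gives (13) and (14). ∎

**Corollary.** *For each $\ell\ge2$:*

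*(i) If $1/2<\nu<1$, there are infinitely many QNMs, and $\arg\omega_n\to-\pi(1-\nu)$. Their quality factor has the limit*

$$\frac{\mathrm{Re}\,\omega_n}{|\mathrm{Im}\,\omega_n|}\to\cot\pi(1-\nu)=\frac{\tau}{4\pi M}.$$

*(ii) If $\nu=1/2$, there are infinitely many QNMs, and*

$$4\pi M\omega_n=\ln2-(2n+1)\pi i+O(n^{-2/3}).$$

*(iii) If $0<\nu<1/2$, there are only finitely many QNMs.*

*In cases (i) and (ii), the spacing of the overtones determines $M$ and $|q|$ through*

$$\lim_{n\to\infty}\frac1{\omega_{n+1}-\omega_n}=2M\big[\cot\pi(1-\nu)+i\big].\tag{21}$$

*Proof.* Statements (i), (ii) and Eq. (21) follow from (2) and (13). In case (ii) the real parts tend to a positive limit, so the modes lie on the principal sheet. In case (iii) the sequence has $\arg\omega_n\to-\pi\epsilon<-\pi/2$. The quadrant $-\pi/2\le\arg\omega\le0$ therefore contains no large zeros. By Appendix C, it contains no small ones. The analytic function $F$ has finitely many zeros in the compact set that remains. ∎

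For $\nu\ge1/2$, the modes (13) have $\mathrm{Im}\,\omega_n\to-\infty$ although there is no horizon. The conjecture of Ref. [7] therefore does not extend to gravitational perturbations. An analysis confined to the physical singularity, as in that work, produces only the first term of (12). The second term comes from the point $r=0$.

## VI. Conclusion

The echoes found numerically in Ref. [5] and the high overtones of the JNW spacetime are controlled by one quantity, the complex tortoise distance $x_0$ from the singularity to $r=0$. Twice its real part is the echo delay in the weak-field limit. Its imaginary part is $2\pi M$ for every scalar charge.

For a weak scalar field, the waveform (10) is fixed by Schwarzschild scattering data and the single parameter $\tau$. It contains no adjustable reflectivity. As the charge grows, the string of overtones turns away from the real axis. It becomes vertical at $\nu=1/2$, exactly where the photon sphere disappears, and then passes behind the branch cut.

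These results concern linear axial perturbations only, and they imply nothing about polar or radial stability. The error terms in Theorem 2 are not uniform in $\nu$ or $\ell$. That theorem does not give the fundamental frequencies tabulated in Refs. [5,6], and its integer $n$ may differ from the conventional overtone number by a fixed shift.

## Appendix A: Proof of Lemma 2

Set $b=1$ and $\rho=1-1/r$, and let $\epsilon\le1/4$. Then $dx=\rho^{\epsilon-1}(1-\rho)^{-2}d\rho$, so

$$x=\frac{\rho^\epsilon}\epsilon+g_\epsilon(\rho),\qquad g_\epsilon(\rho)=\int_0^\rho\frac{t^\epsilon(2-t)}{(1-t)^2}\,dt.$$

Equation (3) becomes $V=V_w+V_p$, with

$$V_w=\tfrac34\epsilon^2\rho^{-2\epsilon}(1-\rho)^2,\qquad V_p=\rho^{1-2\epsilon}(1-\rho)^2P_\epsilon(\rho),$$

$$P_\epsilon=\Lambda-3+\tfrac32\epsilon(2-\epsilon)+\tfrac34(2-\epsilon)^2\rho.$$

The Schwarzschild potential is $V_S(s_0(\rho))=v(\rho)$, where $v=\rho(1-\rho)^2P_0$ and $s_0=1+\ln\rho+g_0$. We estimate three differences in $L^1(dx)$.

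*First, $V_w-3/(4x^2)$.* For $\rho\le1/2$ we have $x=\epsilon^{-1}\rho^\epsilon[1+O(\epsilon\rho)]$. The difference is then $O(\epsilon^2\rho^{1-2\epsilon})$, and its integral is $O(\epsilon^2)$. For $\rho\ge1/2$, the two terms separately have integrals $O(\epsilon^2)$ and $O(\epsilon)$.

*Second, $V_p-v$.* Here

$$\int|V_p-v|\,dx=\int_0^1|\rho^{-\epsilon}P_\epsilon-\rho^\epsilon P_0|\,d\rho=O(\epsilon).$$

*Third, $v-V_S(s_\epsilon)$,* where $s_\epsilon(\rho)=x-d$. We have $d=\pi\nu\cot\pi\epsilon=1/\epsilon-1+O(\epsilon)$. We also have $|(\rho^\epsilon-1)/\epsilon-\ln\rho|\le\frac\epsilon2\ln^2\rho$ and $|t^\epsilon-1|\le\epsilon|\ln t|$. Together these give

$$|s_\epsilon-s_0|\le C\epsilon\,\big[1+\ln^2\rho+|\ln(1-\rho)|\big].$$

The third difference is bounded by the integral of $|V_S'(\sigma)|$ over $\sigma$ between $s_0(\rho)$ and $s_\epsilon(\rho)$. Fix $\sigma=s_0(\rho')$. Both $s_0$ and $s_\epsilon$ are increasing. Hence, whenever $\sigma$ lies between $s_0(\rho)$ and $s_\epsilon(\rho)$, the value $s_\epsilon(\rho)$ lies between $s_0(\rho')$ and $s_\epsilon(\rho')$. Fubini's theorem gives

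$$\int|v-V_S(s_\epsilon)|\,dx\le\int_0^1|v'(\rho')|\,|s_\epsilon(\rho')-s_0(\rho')|\,d\rho'=O(\epsilon),$$

because $v$ is a polynomial. Adding the three estimates proves the lemma.

## Appendix B: The contour integral

Substitute $\kappa=e^{3\pi i/2}t$. The integral (20) becomes $ie^{3\pi i\alpha/2}Z(1)$, where

$$Z(\mu)=\int t^{\alpha-2}\,\mathcal K_\mu(t)\,\mathcal K_\mu(te^{2\pi i})\,dt,\qquad \mathcal K_\mu(t)=\sqrt{2t/\pi}\,K_\mu(t).$$

The contour comes from $+\infty$, circles the origin clockwise, and returns with $\arg t=-2\pi$. The integrand is $O(|t|^{\alpha-2})$ at both ends, locally uniformly in $\mu$, so $Z$ is entire.

For $0<\mu<\alpha/2$, the contour can be collapsed onto the positive axis. Using $K_\mu(te^{\pm2\pi i})=e^{\mp2\pi i\mu}K_\mu(t)\mp2\pi i\cos(\pi\mu)I_\mu(t)$, we find

$$Z=\frac{4i}\pi e^{-i\pi\alpha}\int_0^\infty t^{\alpha-1}\Big[\sin(\pi\alpha-2\pi\mu)K_\mu^2-2\pi\cos(\pi\mu)\cos(\pi\alpha)\,I_\mu K_\mu\Big]dt.$$

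The required Mellin integrals [16, 6.576] are

$$\int_0^\infty t^{\alpha-1}K_\mu^2\,dt=Y_\mu\equiv\frac{\sqrt\pi\,\Gamma(\frac\alpha2)\,\Gamma(\frac\alpha2+\mu)\,\Gamma(\frac\alpha2-\mu)}{4\,\Gamma(\frac{1+\alpha}2)},$$

$$\int_0^\infty t^{\alpha-1}I_\mu K_\mu\,dt=\frac{\sin\pi(\frac\alpha2-\mu)}{\pi\cos\frac{\pi\alpha}2}\,Y_\mu.$$

Continuing the result analytically to $\mu=1$ gives

$$Z(1)=\frac{8i}\pi\,e^{-i\pi\alpha}\,Y_1\,\frac{\sin^3(\pi\alpha/2)}{\cos(\pi\alpha/2)}.$$

Now $\Gamma(\frac\alpha2+1)\Gamma(\frac\alpha2-1)=-\frac{\alpha}{2-\alpha}\Gamma(\frac\alpha2)^2$. The reflection formula for $\Gamma$ then yields $Z(1)=-2ie^{-i\pi\alpha}I_\alpha$, which proves (20).

## Appendix C: Absence of small zeros

Let $-\pi/2\le\arg\omega\le0$. Consider the ray $\arg x=3\pi/4$ with $|x|$ large, which lies in the upper half of the $r$ plane. On it, $\xi=\omega x$ satisfies $\pi/4\le\arg\xi\le3\pi/4$. Also $V=\Lambda/x^2+\Delta$, with $\Delta=O(|x|^{-3}\ln|x|)$.

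For $\Delta=0$, the solutions are the Riccati-Hankel function $h\sim e^{i\xi}$ and the Riccati-Bessel function $j$, both of order $\ell$. They obey

$$|h|\le Cm,\qquad |j|\le\frac{C|\xi|}m,\qquad m=(1+|\xi|^{-1})^\ell\,e^{-\mathrm{Im}\,\xi}.$$

Since $m$ decreases along the ray, the Volterra kernel $\mathcal G$ satisfies

$$|\mathcal G(x,x')|\,m(\omega x')\le C|x'|\,m(\omega x)\qquad\text{for }|x'|\ge|x|.$$

The function $x\Delta$ is integrable, so the series for $\omega^\ell\psi$ is dominated uniformly in $\omega$, and we may let $\omega\to0$ term by term. The limit is a nonzero multiple of the zero-frequency solution $\psi_0\sim x^{-\ell}$.

At $\omega=0$, the point $r=\infty$ is a regular singular point with solutions behaving as $r^{-\ell}$ and $r^{\ell+1}$. Thus $\psi_0$ is the Frobenius solution $r^{-\ell}[1+O(1/r)]$, and it also decays on the positive real axis.

Meanwhile, $\omega^{-3/2}\varphi$ tends to a zero-frequency solution $\varphi_0$ that behaves as a positive multiple of $x^{3/2}$ near $x=0$. Because $V>0$, this solution is convex and increasing. Hence $W_x[\psi_0,\varphi_0]\ne0$, and $F$ has no zeros in the quadrant for small $|\omega|$.
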